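\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\up}{\mathbf{up}}
\newcommand{\inn}{\mathbf{in}}
\newcommand{\dn}{\mathbf{down}}

\title[Regular shrinkers with 2 closed regions]{A short proof of the uniqueness of regular shrinkers with 2 closed regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Regular shrinkers model the singularities of the curvature flow of planar
networks. Chang and Lue proved that the Cisgeminate eye is the only one
with 2 closed regions. We give a short, self-contained proof of their
theorem. After a change of variable, the angle swept by an Abresch--Langer
curve is the integral of one explicit concave function, and the required
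bounds come from two chords and two tangent lines of its graph.
\end{abstract}

\maketitle

\section{Introduction}

A regular network is a finite union of embedded $C^2$ plane curves, called
edges, which meet only at their endpoints, in triples, at angles of
$\frac{2\pi}{3}$. We consider networks without free endpoints whose
noncompact edges go to infinity. Such a network is a \emph{regular
shrinker} if the curvature vector $\bar k$ and the position vector $x$
satisfy
\begin{equation}\label{eq:shrinker}
\bar k+x^\perp=0
\end{equation}
on every edge. Its \emph{closed regions} are the bounded components of its
complement. Through Huisken's monotonicity formula \cite{Hu}, regular
shrinkers arise as blow-up limits of the network flow; see \cite{MNPS}.

The solutions of \eqref{eq:shrinker} without junctions were classified by
U. Abresch and J. Langer \cite{AL}. Shrinkers with 1 closed region, such as
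the Brakke spoon \cite{B} and the lens \cite{S}, were classified by X. Chen
and J.-S. Guo \cite{CG}. P. Baldi, E. Haus and C. Mantegazza
\cite{BHM,BHM2} proved that no regular shrinker is homeomorphic to the
letter $\Theta$. Building on this, J.-E. Chang and Y.-K. Lue \cite{CL}
obtained the following theorem.

\begin{thm}\label{thm:main}
Up to rotation, there is exactly one regular shrinker with 2 closed
regions. It is the Cisgeminate eye: two 4-sided cells, which are mirror
images across a common straight edge through the origin, with 4 rays
attached.
\end{thm}

The proof in \cite{CL}, which is the only one we know of, quotes the
monotonicity of the period from \cite{AL} and two results from \cite{BHM2}.
Among these is an angle estimate first obtained with the help of interval
arithmetic. It then verifies further estimates numerically, on subdivisions
of the parameter ranges, and examines a list of possible boundary curves.
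The proof below quotes none of these results and needs neither the
subdivisions nor the list.

There are two simplifications. The solutions of \eqref{eq:shrinker} are the
geodesics of the rotationally symmetric metric $e^{-|x|^2}|dx|^2$, and we
parametrize them like great circles. This substitution is the classical one
from the theory of Zoll surfaces of revolution \cite[Chapter 4]{Be}. Our
first observation is that the resulting density $\lambda$ is concave (Lemma
\ref{lem:concave}). This gives the angle estimates, including that of
\cite{BHM2}, in a few lines each. Secondly, we count the local maxima of
the distance to the origin instead of the edges of each cell, which treats
all types of cells together.

The rest of the framework comes from earlier work. The phase plane is that
of \cite{CG}. Section 3 follows the ideas of \cite{CL}, and so does the
plan of first confining the energy to a short interval and then using
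monotonicity there. Everything we use is proved here.

Section 2 introduces $\lambda$ and proves the estimates. Section 3 reduces
the network to a $\Theta$ with rays. Sections 4 and 5 treat its upper and
lower curves, and Section 6 proves uniqueness and existence.

\section{The phase of an Abresch--Langer curve}

Lines through the origin $O$ solve \eqref{eq:shrinker}. By uniqueness for
ODEs, every other solution avoids $O$ and is nowhere tangent to the radial
direction. We call these other solutions \emph{AL-curves}. On an AL-curve
we use polar coordinates $(R,\theta)$, with $\theta$ increasing in the
direction of travel, whether this is clockwise or counterclockwise. Let
$\psi\in(0,\pi)$ be the angle between the position vector and the tangent.
The tangent has direction $\theta+\psi$, the curvature is $R\sin\psi$, and
$\frac{d\theta}{ds}=\frac{\sin\psi}{R}$. Hence
\begin{equation}\label{eq:ode}
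\frac{dR}{d\theta}=R\cot\psi,\qquad \frac{d\psi}{d\theta}=R^2-1 .
\end{equation}
It follows that
\begin{equation}\label{eq:energy}
K(R)=c\sin\psi,\qquad\text{where } K(R)=\frac1R\exp\frac{R^2-1}{2},
\end{equation}
for a constant $c$, the \emph{energy}. The function $K$ decreases on
$(0,1]$, increases on $[1,\infty)$, tends to $\infty$ at both ends, and has
$K(1)=1$. So AL-curves are bounded, $c\geq1$, and $c=1$ only for the unit
circle.

Put $y=R^2-1$, and define $\lambda>0$ and $z$ by
\[
\lambda^2=\int_0^1 se^{-sy}\,ds=\frac{1-(1+y)e^{-y}}{y^2},\qquad z=y\lambda .
\]
Thus $z^2=1-K(R)^{-2}$, and $z$ has the sign of $R-1$.

\begin{lem}\label{lem:concave}
The map $R\mapsto z$ is an increasing diffeomorphism from $(0,\infty)$ onto
$(-1,1)$. As a function of $z$, $\lambda$ is strictly decreasing and
concave, with
\begin{equation}\label{eq:slope}
-\frac{d\lambda}{dz}=\frac{2}{y^3}\Big(e^y-1-y-\frac{y^2}{2}\Big)
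=\int_0^1(1-s)^2e^{sy}\,ds .
\end{equation}
It extends continuously to $[-1,1]$, with $\lambda(-1)=1$,
$\lambda(0)=\frac1{\sqrt2}$, $\lambda(1)=0$.
\end{lem}

\begin{proof}
Differentiating $z^2=1-(1+y)e^{-y}$ gives
$\frac{dz}{dy}=\frac{e^{-y}}{2\lambda}>0$. Differentiating $z=y\lambda$
with respect to $z$ then gives
\[
1=y\frac{d\lambda}{dz}+2\lambda^2e^y
=y\frac{d\lambda}{dz}+\frac{2(e^y-1-y)}{y^2}.
\]
This is the first equality in \eqref{eq:slope}, and the second is Taylor's
formula. The integral is positive and increases with $y$. The three values
of $\lambda$ correspond to $y=-1,0,\infty$.
\end{proof}

The graph of $\lambda$ lies above its chords and $\frac1{\sqrt2}>0.7$, so
\begin{equation}\label{eq:chords}
\lambda>0.7-0.3z\ \text{ on }(-1,0],\qquad
\lambda>0.7-0.7z\ \text{ on }[0,1).
\end{equation}

Consider an AL-curve with $c>1$ and let $\omega=\sin^{-1}\frac1c$. By
\eqref{eq:energy}, we have $\cos^2\psi+z^2\sin^2\psi=\cos^2\omega$. So we
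can define the \emph{phase} $t$ by
\begin{equation}\label{eq:phase}
\cos\psi=\cos\omega\cos t,\qquad z\sin\psi=\cos\omega\sin t .
\end{equation}

\begin{lem}
Along an AL-curve with $c>1$,
\begin{equation}\label{eq:dt}
d\theta=\lambda\,dt,\qquad d\psi=z\,dt,\qquad
\frac{z}{\sqrt{1-z^2}}=\sqrt{c^2-1}\,\sin t .
\end{equation}
\end{lem}

\begin{proof}
Differentiating the first equation of \eqref{eq:phase} and using the second
gives $d\psi=z\,dt$. Since $d\psi=y\,d\theta$ and the zeros of $y$ are
isolated, $d\theta=\lambda\,dt$. The last identity is the second equation
of \eqref{eq:phase} multiplied by $c$.
\end{proof}

We call the part $-\frac\pi2\leq t\leq\frac\pi2$ the \emph{rising branch}.
On it, $R$ increases from its minimum to its maximum and equals 1 at $t=0$,
while $\psi$ decreases from $\frac\pi2$ to $\omega$ and then returns to
$\frac\pi2$. The whole curve consists of copies of this branch, traversed
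alternately forward and backward. The value $\psi=\frac\pi3$ is attained
if and only if $c\geq c_*=\frac2{\sqrt3}$. In that case $\psi\leq\frac\pi3$
holds on the branch exactly for $|t|\leq\sigma$, where
$\sigma\in[0,\frac\pi3)$ is given by
\begin{equation}\label{eq:sigma}
2\cos\omega\cos\sigma=1 .
\end{equation}
As $c$ increases, $\omega$ decreases and $\sigma$ increases. We define four
changes of angle, which are continuous functions of $c$:
\[
m=2\int_{-\pi/2}^0\lambda\,dt,\quad n=2\int_0^{\pi/2}\lambda\,dt,\quad
p=\int_{-\sigma}^0\lambda\,dt,\quad q=\int_0^\sigma\lambda\,dt .
\]
Statements involving $\sigma$, $p$ or $q$ assume $c\geq c_*$. In the
notation of \cite{CL}, $h_1=m-2p$, $h_2=p+q$ and $h_3=n-2q$.

\begin{lem}\label{lem:bounds}
The functions $m$ and $p$ are strictly increasing in $c$, and
\begin{gather*}
\pi-0.6\,\omega<m<\pi,\qquad 1.4\,\omega<n<\frac{\pi}{\sqrt2},\\
m-2p>0.8\,\pi-1.4\,\sigma,\qquad
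q\geq0.7\Big(\sigma+\omega-\frac\pi3\Big).
\end{gather*}
In particular, $\pi<m+n<2\pi<2m+n$.
\end{lem}

\begin{proof}
For fixed $t\in[-\frac\pi2,0)$, \eqref{eq:dt} shows that $z$ decreases with
$c$, so $\lambda$ increases. This gives the monotonicity. The upper bounds
hold because $\lambda<1$ everywhere and $\lambda<\frac1{\sqrt2}$ for $z>0$.
For the lower bounds, integrate \eqref{eq:chords} over $[-\frac\pi2,0]$,
$[0,\frac\pi2]$, $[-\frac\pi2,-\sigma]$ and $[0,\sigma]$. Since
$z\,dt=d\psi$, the integrals of $z$ over these intervals are
$\omega-\frac\pi2$, $\frac\pi2-\omega$, $-\frac\pi6$ and
$\frac\pi3-\omega$.
\end{proof}

\begin{lem}\label{lem:range}
Let $\bar c=\sqrt{7/5}$.
\begin{enumerate}
\item If $c\leq\bar c$, then $\omega>1$, $\sigma<0.4$, and $|z|<0.22$
wherever $\psi\leq\frac\pi3$.
\item If $c\geq\bar c$, then $m+4q>\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
At $c=\bar c$ we have $\cos\omega=\sqrt{2/7}<0.54<\cos1$,
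$\sin\sigma=\frac1{\sqrt8}$ and $\tan\sigma=\frac1{\sqrt7}$. Thus
$\omega>1$ and $\frac13<\sigma<0.4$ there. If $c\leq\bar c$ and
$\psi\leq\frac\pi3$, then $z^2=1-(c\sin\psi)^{-2}\leq\frac1{21}$. This
proves (1).

By Lemma \ref{lem:bounds},
$m+4q-\pi>2.8(\sigma+\frac{11}{14}\omega-\frac\pi3)$. The right side is a
concave function of $\omega$, because
$\frac{d\sigma}{d\omega}=-\frac{\tan\omega}{\tan\sigma}$ is decreasing. It
vanishes at $\omega=0$, and it is positive at $\omega(\bar c)$ since
$\frac13+\frac{11}{14}>\frac\pi3$. So it is positive in between.
\end{proof}

The next inequality is the main estimate of \cite{BHM2}. We obtain it from
two tangent lines of $\lambda$.

\begin{prop}\label{prop:BHM}
For every $c\geq c_*$, we have $p+\frac n2<\frac\pi2$.
\end{prop}

\begin{proof}
The tangent line at $y=0$ gives $\lambda\leq\frac1{\sqrt2}-\frac z3$. At
$y=\frac32$, the bounds $4.47<e^{3/2}<4.5$ give $z<\frac23$ and
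$\lambda<\frac49$, and by \eqref{eq:slope} the slope there is
$-(\frac13+b)$ with $\frac16<b<\frac15$. Hence
$\lambda\leq\frac49+(\frac13+b)(\frac23-z)$ for all $z$. Integrating the
first bound over $[-\sigma,0]$ and the second over $[0,\frac\pi2]$,
\begin{align*}
p+\frac n2&\leq\frac{\sigma}{\sqrt2}+\frac13\Big(\frac\pi3-\omega\Big)
+\frac{2\pi}9+\Big(\frac13+b\Big)\Big(\omega-\frac\pi6\Big)\\
&=\frac\sigma{\sqrt2}+\frac{5\pi}{18}+b\Big(\omega-\frac\pi6\Big).
\end{align*}
By \eqref{eq:sigma} and the concavity of $\log\cos$,
\[
\frac{\omega^2}{2}\leq-\log\cos\omega=\log(2\cos\sigma)
\leq\sqrt3\Big(\frac\pi3-\sigma\Big).
\]
We use this to eliminate $\sigma$. Since
$b\omega-\frac{\omega^2}{2\sqrt6}\leq\frac{\sqrt6}{2}b^2$, we get
\[
p+\frac n2\leq\frac{\pi}{3\sqrt2}+\frac{5\pi}{18}
-b\Big(\frac\pi6-\frac{\sqrt6}{2}b\Big)
<1.614-\frac16\cdot0.27<\frac\pi2 .\qedhere
\]
\end{proof}

\section{The topology of the network}

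A \emph{chain} is a path along which $\theta$ increases, made of one or
more arcs of AL-curves, such that $\psi$ jumps from $\frac\pi3$ to
$\frac{2\pi}3$ at each corner. This is exactly the condition for an outward
radial ray to complete the corner to a regular triple junction. A chain
traversed backward is again a chain. By \eqref{eq:energy}, all arcs of a
chain have the same energy $c$.

An interior point of a chain is a \emph{peak} if $R$ has a local maximum
there, and a \emph{valley} if $R$ has a local minimum. On the unit circle,
every point is both. Every corner is a peak. At a valley we have $R\leq1$
and $K(R)=c$. At a smooth peak we have $R\geq1$ and $K(R)=c$.

\begin{lem}\label{lem:compare}
Let a chain $\gamma$ of energy $c$ and an AL-arc $\gamma'$ of energy $c'$
be polar graphs over the same set of directions. Suppose that $\gamma'$ is
strictly closer to $O$ in each direction, except at common endpoints. If
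$\gamma$ has a valley, then $c'>c$ and $\gamma'$ has no peak.
\end{lem}

\begin{proof}
In the direction of the valley, the radii satisfy $R'<R\leq1$, so
$c'\geq K(R')>K(R)=c$. In the direction of a peak of $\gamma'$ we would
have $1\leq R'<R$, and so $c\geq K(R)>K(R')=c'$.
\end{proof}

From now on, $\Gamma$ is a regular shrinker with 2 closed regions.

\begin{lem}\label{lem:outer}
$\Gamma$ contains a closed polar graph $C$ around $O$ such that every
bounded edge lies on or inside $C$. Every unbounded edge is a radial ray
pointing outward from a point of $C$.
\end{lem}

\begin{proof}
Straight edges lie on lines through $O$, so a junction other than $O$ has
at most one of them. In particular they cannot form a cycle. Hence the
union $\Gamma_0$ of the curved edges is nonempty. It is compact and avoids
$O$. From each of its points, $\Gamma_0$ continues both clockwise and
counterclockwise, because the three unit tangents at a junction add up to
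zero. So the set of directions which meet $\Gamma_0$ is open and closed,
and is the whole circle. The largest radius $\rho(\theta)$ of a point of
$\Gamma_0$ in the direction $\theta$ is lower semicontinuous by the same
continuation property, and upper semicontinuous by compactness. Let $C$ be
the graph of $\rho$.

The star-shaped set $\{R\leq\rho(\theta)\}$ contains $\Gamma_0$ and all
junctions, hence all bounded edges. An unbounded edge is straight and can
meet $C$ only at an endpoint, which gives the last claim.
\end{proof}

\begin{thm}\label{thm:topology}
$\Gamma$ consists of $C$, the rays, and one edge $\gamma_\inn$ inside $C$
which joins two distinct points of $C$.
\end{thm}

\begin{proof}
Delete the rays and disregard the junctions at which they were attached. By
Euler's formula, a component with $v$ remaining junctions encloses
$\frac v2+1$ regions. So what remains is either a $\Theta$, as claimed, or
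two disjoint loops, possibly joined by an edge.

In the second case, the outer loop $C$ is a chain, the inner loop is a
single AL-arc, and each has change of angle $2\pi$. By Lemma
\ref{lem:compare}, either $C$ has no valley or the inner loop has no peak.
That loop then consists of at most two parts of a rising branch, so its
change of angle is at most $m+n<2\pi$. This is a contradiction.
\end{proof}

If $\gamma_\inn$ is straight, it passes through $O$. We then call its
endpoints $S$, $E$ and set $\theta_\inn=\pi$, $c_\inn=\infty$. Otherwise,
let it run counterclockwise from $S$ to $E$, with energy $c_\inn$, and
write it as $R=f(\theta)$, $0\leq\theta\leq\theta_\inn$. Then
$\theta_\inn<2\pi$. If not, $f(\theta+2\pi)-f(\theta)$ would be nonpositive
at $\theta=0$ and nonnegative at $\theta=\theta_\inn-2\pi$, because
$S,E\in C$, and $\gamma_\inn$ would meet itself.

The points $S$, $E$ divide $C$ into two chains from $S$ to $E$: the
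counterclockwise one, $\gamma_\up$, and the clockwise one, $\gamma_\dn$.
Denote their energies by $c_\up$, $c_\dn$. Their changes of angle satisfy
\begin{equation}\label{eq:closing}
\theta_\up=\theta_\inn=2\pi-\theta_\dn .
\end{equation}
Let $R_S$, $R_E$ be the radii of $S$, $E$.

\begin{prop}\label{prop:angles}
There is $\alpha\in(0,\frac\pi3]$ such that $\gamma_\up$, $\gamma_\dn$,
$\gamma_\inn$ leave each of $S$ and $E$ at the angles $\alpha$,
$\beta=\frac{2\pi}3-\alpha$, $\frac{2\pi}3+\alpha$ to the outward radial
direction. Moreover, $K(R_S)=K(R_E)$, and $c_\dn\leq c_\up$ with equality
only if $\alpha=\frac\pi3$. Finally,
\begin{equation}\label{eq:inlower}
\theta_\inn\geq\frac\pi3+2\alpha .
\end{equation}
\end{prop}

\begin{proof}
At either endpoint, $\gamma_\inn$ points toward $O$, or it leaves on the
same side as $\gamma_\up$ and inside it. So the three angles have the
stated form, with $\alpha$ possibly depending on the endpoint. By
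\eqref{eq:energy},
\[
\frac{c_\up}{c_\dn}=\frac{\sin\beta}{\sin\alpha}
=\frac12+\frac{\sqrt3}{2}\cot\alpha\geq1 .
\]
This determines $\alpha$, which is therefore the same at both endpoints,
and $K(R_S)=c_\up\sin\alpha=K(R_E)$. If $\gamma_\inn$ is straight,
\eqref{eq:inlower} is an equality. Otherwise $\psi$ goes from
$\frac{2\pi}3+\alpha$ to $\frac\pi3-\alpha$ along $\gamma_\inn$, and
\eqref{eq:inlower} follows from $\frac{d\psi}{d\theta}>-1$.
\end{proof}

\section{The upper cell}

\begin{thm}\label{thm:valley}
The chain $\gamma_\up$ has a valley.
\end{thm}

\begin{proof}
Otherwise $\gamma_\up$ consists of two arcs which rise from $S$ and from
$E$ to a single peak. Each starts with $\psi=\alpha\leq\frac\pi3$, hence at
a phase $t_0\geq-\sigma$. Extend it along its rising branch to
$t=\frac\pi2$, and let $\Delta$ be the change of angle of the extended arc.
By \eqref{eq:ode}, $\theta+\psi$ is increasing. Comparing its increments
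over $[t_0,\frac\pi2]$ and $[-\sigma,\frac\pi2]$, and using Proposition
\ref{prop:BHM}, we get
\[
\Delta+\frac\pi2-\alpha\leq p+\frac n2+\frac\pi6<\frac{2\pi}3 .
\]
Thus $\Delta<\frac\pi6+\alpha$ for both arcs, and
$\theta_\up<\frac\pi3+2\alpha$. This contradicts \eqref{eq:closing} and
\eqref{eq:inlower}.
\end{proof}

If $\gamma_\inn$ is curved, Lemma \ref{lem:compare} now shows that it has
no peak and that $c_\inn>c_\up$. Since
$c_\inn\sin(\frac\pi3-\alpha)=c_\up\sin\alpha$, this gives
$\alpha>\frac\pi6$. So, whether $\gamma_\inn$ is curved or straight,
\[
\frac\pi3\leq\beta<\frac\pi2,\qquad 1<c_\dn\leq c_\up<c_\inn .
\]
In particular, $\gamma_\dn$ also rises from both of its endpoints.

Let $F(c,R)$ be the change of angle along the rising branch of energy $c$,
from its beginning to the radius $R$, and let
\[
G(c)=F(c,R_S)+F(c,R_E).
\]
For $c=\infty$ we set $G=m=\pi$. The \emph{width} of a peak at radius $R$,
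on a chain of energy $c$, is $2F(c,R)$. A corner is reached at the phase
$-\sigma$ or $\sigma$, and a smooth peak at the phase $\frac\pi2$. The
corresponding widths are
\[
m-2p\ \leq\ m+2q\ <\ m+n .
\]
Cutting the three curves at their peaks and valleys, we obtain
\begin{equation}\label{eq:widths}
\theta_\inn=G(c_\inn),\quad \theta_\up=W_\up-G(c_\up),\quad
\theta_\dn=W_\dn-G(c_\dn),
\end{equation}
where $W_\up$, $W_\dn$ are the sums of the widths of the peaks of
$\gamma_\up$, $\gamma_\dn$.

\begin{cor}\label{cor:up}
We have $W_\up\geq2(m+2q)(c_\up)$. Equality holds only if $\gamma_\up$ has
exactly 2 peaks and both are corners of phase $\sigma$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:valley}, there are at least 2 peaks. From either
endpoint, $\gamma_\up$ starts at a phase $t_0\geq-\sigma$. The nearest peak
has phase greater than $t_0$, so this phase is $\sigma$ or $\frac\pi2$.
\end{proof}

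\section{The peaks of the lower curve}

\begin{lem}\label{lem:smooth}
If an endpoint of $\gamma_\dn$ has $R\geq1$, the peak next to it is smooth.
\end{lem}

\begin{proof}
Between this endpoint and the peak we have $R>1$, so $\psi$ increases
strictly from $\beta\geq\frac\pi3$. But a corner is reached with
$\psi=\frac\pi3$.
\end{proof}

\begin{prop}
At least one of $R_S$, $R_E$ is at most 1.
\end{prop}

\begin{proof}
Otherwise $R_S=R_E>1$, since $K(R_S)=K(R_E)$. By \eqref{eq:ode},
\[
(G-m)(c)=2\int_1^{R_S}\tan\psi\,\frac{dR}{R},\qquad
\sin\psi=\frac{K(R)}c ,
\]
which is nonnegative and decreases with $c$. If $\gamma_\dn$ has a single
peak, then \eqref{eq:widths} gives
\[
\theta_\inn+\theta_\dn=G(c_\inn)+(m+n-G)(c_\dn)
\leq m(c_\inn)+n(c_\dn)<2\pi .
\]
If it has more, then its first and last peaks are smooth, so
\[
\theta_\dn\geq(2m+2n-G)(c_\dn)\geq(m+n)(c_\dn).
\]
Since $\theta_\inn\geq m(c_\inn)\geq m(c_\dn)$, we get
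$\theta_\inn+\theta_\dn\geq(2m+n)(c_\dn)>2\pi$. Both conclusions contradict
\eqref{eq:closing}.
\end{proof}

After a reflection, we may assume $R_S\leq1$. For $c\geq c_\dn$, let
\begin{equation}\label{eq:r}
r(c)=\frac{m(c)}2-F(c,R_S)=\int_{R_S}^1\tan\psi\,\frac{dR}{R},\qquad
\sin\psi=\frac{K(R)}c .
\end{equation}
Since $K(R_S)=K(R_E)$, the radii $R_S$ and $R_E$ have equal or opposite
phases on the rising branch of energy $c$. In the first case $G=m-2r$. In
the second case $G$ is larger by at most $r$, since
$\lambda(z)\leq\lambda(-z)$ for $z\geq0$. In both cases,
\begin{equation}\label{eq:G}
m-2r\leq G\leq m .
\end{equation}

\begin{prop}\label{prop:small}
We have $c_\up<\bar c$, and
\[
\pi\leq\theta_\dn<3.3,\qquad \tan\beta<2,\qquad r(c_\dn)<0.44 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:widths}, \eqref{eq:G} and Corollary \ref{cor:up},
\[
(m+4q)(c_\up)\leq\theta_\up=\theta_\inn\leq m(c_\inn)\leq\pi .
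\]
So $\theta_\dn\geq\pi$, and Lemma \ref{lem:range} gives $c_\up<\bar c$. The
same lemma gives $\alpha\geq\omega(c_\up)>1$, and $|z|<0.22$ at $S$. By
\eqref{eq:inlower}, $\theta_\dn<\frac{5\pi}3-2<3.3$. Also
$\beta<\frac{2\pi}3-1<1.1<\tan^{-1}2$. If $t$ is the phase of $\gamma_\dn$
at $S$, then $\lambda<1$ and \eqref{eq:phase} give
$r(c_\dn)\leq|t|\leq|\tan t|=|z|\tan\beta<0.44$.
\end{proof}

\begin{thm}\label{thm:down}
The chain $\gamma_\dn$ has exactly 2 peaks, and both are corners. Moreover,
$c_\dn\geq c_*$ and $R_S=R_E<1$.
\end{thm}

\begin{proof}
We evaluate all functions at $c_\dn<\bar c$. By Lemmas \ref{lem:bounds} and
\ref{lem:range}, we have $n>1.4$, and every peak has width greater than
$0.8\pi-0.56>1.9$. We now use \eqref{eq:widths} and \eqref{eq:G}.
\begin{itemize}
\item If there is 1 peak, then
$\theta_\dn\leq m+n-G\leq n+2r<\frac\pi{\sqrt2}+0.88<\pi$.
\item If there are at least 3 peaks, then $\theta_\dn>2\cdot1.9$, because
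$G$ is at most half the sum of the first and last widths.
\item If there are 2 peaks and one of them is smooth, then
$\theta_\dn>1.9+m+n-G\geq1.9+n>3.3$.
\end{itemize}
Each case contradicts Proposition \ref{prop:small}. So there are exactly 2
peaks and both are corners, which requires $c_\dn\geq c_*$. By Lemma
\ref{lem:smooth}, $R_S$ and $R_E$ are less than 1. They are equal because
$K(R_S)=K(R_E)$.
\end{proof}

\section{The Cisgeminate eye}

\begin{lem}\label{lem:monotone}
The function $m+4q+2p$ is strictly increasing on $[c_*,\bar c]$, and
$m+4q+2r$ is strictly increasing on $[c_\dn,c_\up]$.
\end{lem}

\begin{proof}
At a fixed radius, $\sin\psi=K(R)/c$ gives
$c\,\partial_c\tan\psi=-\sec^2\psi\tan\psi$. For $c_*<c\leq\bar c$, let
$R_+>1$ be the radius at the phase $\sigma$, so that
$K(R_+)=\frac{\sqrt3}{2}c$ and $q=\int_1^{R_+}\tan\psi\,\frac{dR}R$. In
this integral $\sec^2\psi\leq4$. By Lemma \ref{lem:range} and
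\eqref{eq:chords}, we have $q<\sigma<0.4$, and
$R_+^2-1=z/\lambda<\frac12$. Therefore
\[
c\,q'(c)\geq\frac{\sqrt3}{R_+^2-1}-4q>2\sqrt3-1.6>1.8 .
\]
Since $m$ and $p$ increase, the first claim follows.

For $c\geq c_\dn$, we have $\psi\leq\beta$ in the integral \eqref{eq:r}. By
Proposition \ref{prop:small}, $\sec^2\psi<5$ there, and
$r(c)\leq r(c_\dn)<0.44$. Hence $c\,r'(c)>-2.2$, and $4q'+2r'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $m+4q+2p$ equals $m<\pi$ at $c_*$, and it exceeds $\pi$ at
$\bar c$ by Lemma \ref{lem:range}. By the first part of Lemma
\ref{lem:monotone}, which does not involve $\Gamma$, there is exactly one
$c_0\in[c_*,\bar c]$ with
\[
(m+4q+2p)(c_0)=\pi ,
\]
and $c_0>c_*$.

\emph{Existence.} Consider the following chain of energy $c_0$. It starts
on the positive horizontal axis with phase $-\sigma$ and rises to a corner
of phase $\sigma$. It then passes through one valley to a second corner of
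phase $\sigma$, and descends to its initial radius. Its change of angle is
$(p+q)+(m+2q)+(p+q)=\pi$, so it ends on the negative horizontal axis. It
leaves each endpoint at the angle $\frac\pi3$ to the outward radial
direction. Add its mirror image in the axis, the segment between its
endpoints, and an outward ray at each of the 4 corners. The result is a
regular shrinker with 2 closed regions, the Cisgeminate eye.

\emph{Uniqueness.} For any $\Gamma$ as above, Theorem \ref{thm:down} gives
$G=m-2r$ and $W_\dn\leq2(m+2q)(c_\dn)$. Together with \eqref{eq:widths},
Corollary \ref{cor:up} and Proposition \ref{prop:small}, this yields
\[
(m+4q+2r)(c_\up)\leq\theta_\up\leq\pi\leq\theta_\dn\leq(m+4q+2r)(c_\dn).
\]
Since $c_\dn\leq c_\up$, Lemma \ref{lem:monotone} forces $c_\dn=c_\up$ and
equality throughout. Hence $\alpha=\beta=\frac\pi3$, and $\gamma_\inn$ is a
segment through $O$. As $R_S=R_E<1$, both chains leave both endpoints with
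phase $-\sigma$, so $r=p$ and the common energy is $c_0$. By the
equalities, each chain has exactly 2 peaks, both corners of phase $\sigma$.
Thus $\Gamma$ is a rotation of the network constructed above. That network
has a mirror symmetry, so the reflection made in Section 5 does not affect
the conclusion.
\end{proof}

\end{document}
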